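# Morse Modules and Homology Growth in Abelian Covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute, in every degree, the growth rates of the Betti numbers over any field, and of the integral torsion, in the finite quotients of a free abelian cover of a smooth complex algebraic variety. The answer is given by the integral Morse modules of strata in a semi-abelian variety. The proof rests on a vanishing theorem valid in every characteristic. This theorem also shows that cohomology jump loci with coefficients of positive characteristic are finite unions of torsion translates of subtori.

## §1. Introduction

Let $X$ be a connected complex algebraic variety, let $H:=\mathbb Z^m$ with $m\geqslant 1$, and let $\nu:\pi_1(X)\to H$ be a homomorphism. Each subgroup $\Gamma\subseteq H$ of finite index determines a principal $H/\Gamma$-cover $X_\Gamma\to X$. Let $\langle\Gamma\rangle$ be the length of a shortest non-zero vector of $\Gamma$, and let $K$ be a field.

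The problem that we consider is to determine, from the geometry of $X$, the limits of
$$
\frac{\dim H^k(X_\Gamma;K)}{[H:\Gamma]}\qquad\text{and}\qquad \frac{\log|\operatorname{tors}H^k(X_\Gamma;\mathbb Z)|}{[H:\Gamma]}
$$
as $\langle\Gamma\rangle\to\infty$.

For any finite complex, the first quotient converges (compare [**L-L-S**]), and Le [**L**] proved that the upper limit of the second is the Mahler measure of an Alexander polynomial. For smooth quasi-projective varieties, Li and Liu ([**L-L1**], [**L-L2**]) evaluated these invariants for the first homology group, in terms of a pencil on $X$ and its multiple fibres. In higher degrees, we know of no earlier general formula.

One obstacle is that the torsion depends on cohomology with coefficients of characteristic $p$. In characteristic zero, the characters at which twisted cohomology jumps form a finite union of translated subtori ([**Si**], [**A**], [**B-W**]; for perverse sheaves, see [**G-L**], [**K-W**], [**Sc**], [**L-M-W2**]). In characteristic $p$, such a description was obtained in degree one by Delzant [**D**] and by Li and Liu. Generic vanishing does hold over every field ([**B-S-S**], [**L-M-W2**]). However, its exceptional set is not identified there, and might contain every character which factors through $\nu$.

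In this paper, we solve the problem in all degrees. If $X$ is smooth, then $\nu$ is induced by a morphism $f:X\to G$ to a semi-abelian variety, and we may arrange that $\nu$ kills the fundamental group of no non-trivial connected algebraic subgroup of $G$. We allow $X$ to be singular whenever such an $f$ is given. Each stratum $S$ for $Rf_*\mathbb Z_X$ has Morse modules $m^k_S$ and a Gaussian degree $\operatorname{gdeg}S$. Put
$$
M^k:=\bigoplus_S\,(m_S^k)^{\operatorname{gdeg}S}.
$$
Our main result, Theorem 5.4, is that both limits exist, and that they are equal to
$$
\dim (M^k\otimes K)+\dim\operatorname{Tor}(M^{k+1},K)\qquad\text{and}\qquad\log|\operatorname{tors}M^k|.
$$
Along the way, we obtain the structure theorem for jump loci in characteristic $p$, in all degrees (Corollary 4.3).

Several ingredients come from earlier work. The use of valuations to study jump loci is taken from [**D**]. Circle-valued Morse theory is due to Novikov (see [**F**]), and was applied to subvarieties of semi-abelian varieties in [**L-M-W1**]. The vanishing at infinity in Lemma 3.2 follows [**G-L**]. We use Morse modules in the graded form of Massey [**M**], together with the index formula of Franecki and Kapranov [**F-K**].

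Here is the plan of the paper. Section 2 fixes notation and recalls the facts that we need about Morse modules. In Section 3, we prove the vanishing theorem. Section 4 applies it to jump loci. In Section 5, we pass to integer coefficients and prove the growth formulas. Section 6 works out two examples, and Section 7 lists some questions.

## §2. Morse Modules and Gaussian Degrees

Throughout, $G$ is a complex semi-abelian variety, that is, an extension of an abelian variety $A$ by a torus $T\cong(\mathbb C^*)^n$. We write $G=V/\Lambda$, where $V$ is the Lie algebra and $\Lambda=\pi_1(G)$. The real span $\Lambda_{\mathbb R}$ has codimension $n$ in $V$.

By a *subgroup* of $G$, we always mean a connected algebraic subgroup $G'$. We put $\Lambda_{G'}:=\pi_1(G')\subseteq\Lambda$, so that $\pi_1(G/G')=\Lambda/\Lambda_{G'}$.

**Definition 2.1.** A homomorphism $\nu$ from $\Lambda$ to a torsion-free abelian group is *non-degenerate* if $\nu(\Lambda_{G'})\neq0$ for every non-trivial subgroup $G'$.

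**Lemma 2.2.** *For every homomorphism $\nu$ from $\Lambda$ to a torsion-free abelian group, there is a largest subgroup $G_0$ such that $\nu(\Lambda_{G_0})=0$. The induced homomorphism on $\pi_1(G/G_0)$ is non-degenerate.*

*Proof.* For subgroups $G_1$ and $G_2$, the kernel of the surjection $G_1\times G_2\to G_1G_2$ has finitely many components. Hence $\Lambda_{G_1}+\Lambda_{G_2}$ has finite index in $\Lambda_{G_1G_2}$. It follows that a subgroup of maximal dimension among those killed by $\nu$ contains all of the others. For the second claim, take preimages in $G$ of subgroups of $G/G_0$. $\square$

*Remark 2.3.* If $X$ is smooth and connected, its quasi-Albanese morphism $X\to\operatorname{Alb}X$ identifies $H_1(X;\mathbb Z)/\operatorname{tors}$ with $\pi_1(\operatorname{Alb}X)$; see [**I**]. By 2.2, every homomorphism $\pi_1(X)\to H$ is therefore induced by a morphism $f:X\to G$ and a non-degenerate $\nu:\Lambda\to H$.

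Let $R$ be a field, a discrete valuation ring, or $\mathbb Z$. We write $D^b_c(G,R)$ for the category of bounded, algebraically constructible complexes, with the middle perverse t-structure.

If $R'$ is a commutative $R$-algebra and $\chi:\Lambda\to R'^*$ is a character, we let $\mathcal L_\chi$ be the associated local system, and put
$$
F_\chi:=F\otimes^L_R\mathcal L_\chi .
$$
Since stratified varieties have finite triangulations, $R\Gamma(G,F_\chi)$ is a perfect complex of $R'$-modules whose formation commutes with derived extension of scalars. For the same reason, the projection formula holds for $\mathcal L_\chi$ and direct images by algebraic maps.

**Definition 2.4.** Let $F\in D^b_c(G,R)$ be constructible with respect to an algebraic Whitney stratification with connected strata. Let $\mathbb N_S$ and $\mathbb L_S$ be a normal slice and complex link of a stratum $S$ (see [**G-M**]). As in 2.3 of [**M**], the *degree $k$ Morse module* of $S$ is
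$$
m_S^k(F):=\mathbb H^{k-\dim S}(\mathbb N_S,\mathbb L_S;F).
$$
The *Gaussian degree* $\operatorname{gdeg}S$ is the number of zeroes of the restriction to $S$ of a generic invariant holomorphic $1$-form on $G$. It equals $1$ if $S$ is a point. We put
$$
M^k(F):=\bigoplus_S m_S^k(F)^{\operatorname{gdeg}S}.
$$

*Remark 2.5.* We shall use two known facts.

a) The Morse modules commute with perverse cohomology: $m_S^k(F)\cong m_S^0({}^pH^kF)$. See Proposition 2.5 of [**M**], or Chapter 6 of [**S**].

b) If $R$ is a field, then
$$
\sum_k(-1)^k\dim H^k(G,F)=\sum_k(-1)^k\dim M^k(F).
$$
This is the index formula of [**F-K**]. It is stated there over $\mathbb C$, but both sides depend only on the Euler characteristics of the stalks of $F$. For the same reason, neither side changes when $F$ is twisted by a character.

## §3. A Vanishing Theorem

In this section, $K\subseteq L$ are fields of arbitrary characteristic.

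**Definition 3.1.** A character $\chi:\Lambda\to L^*$ is *$K$-transcendental* if, for every non-trivial subgroup $G'$, some element of $\chi(\Lambda_{G'})$ is transcendental over $K$.

Applying this to the one-dimensional subtori of $T$, we see that $\chi(\gamma)$ is then transcendental for every non-zero $\gamma\in\Lambda_T$.

**Lemma 3.2.** *Suppose that $\chi$ is $K$-transcendental and $F\in D^b_c(G,K)$. Then, for every morphism of varieties $g:G\to Z$, the natural map $Rg_!F_\chi\to Rg_*F_\chi$ is an isomorphism.*

*Proof.* By compactifying $g$, we reduce to proving that $j_!F_\chi\cong Rj_*F_\chi$ for an open immersion $j$ of $G$ into a complete variety $\overline G$. We may also assume that $F$ is the extension by zero of a local system $E$ on a smooth, locally closed subvariety $S$, since such sheaves generate $D^b_c(G,K)$.

Choose a smooth compactification $\overline S$ of $S$ which maps to $\overline G$. We require that $\overline S-S$ be a simple normal crossing divisor, and that the preimage $D$ of $\overline G-G$ be a union of components of this divisor. Let $e:S\to\overline S-D$ and $j':\overline S-D\to\overline S$ be the inclusions. Since $\overline S\to\overline G$ is proper, it suffices to show that $Rj'_*e_!(E\otimes\mathcal L_\chi)$ has zero stalks along $D$.

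Let $D_1$ be a component of $D$, and take a small disc transverse to $D_1$ at a general point. The map from the punctured disc to $A$ extends over the origin. Locally over $A$, the group $G$ is a product with $T$. Thus the map from the punctured disc to $G$ is given by $n$ meromorphic functions, and their orders give the class $\gamma\in\Lambda_T$ of a loop around $D_1$. If $\gamma$ were zero, the map would extend to $G$, contrary to the definition of $D$.

Therefore $\chi(\gamma)$ is transcendental over $K$. The eigenvalues of the monodromy of $E$ are algebraic over $K$. So the monodromy of $E\otimes\mathcal L_\chi$ around $D_1$ does not have $1$ as an eigenvalue.

In a small polydisc around any point of $D_1$, the complement of $D$ has the form $\Delta^*\times U$. The sheaf $e_!(E\otimes\mathcal L_\chi)$ is locally constant along each $\Delta^*\times\{u\}$, and has no cohomology there. Retracting $\Delta^*$ onto a circle and projecting to $U$, we conclude that it has no cohomology on $\Delta^*\times U$. $\square$

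**Lemma 3.3.** *Let $\xi:\Lambda\to\mathbb Z$ be non-degenerate, and let $\omega$ be an invariant holomorphic $1$-form such that $\operatorname{Re}\omega$ has periods $\xi$. Then the restriction of $\omega$ to any smooth, locally closed subvariety of $G$ has finitely many zeroes.*

*Proof.* Otherwise, $\omega$ restricts to zero on some smooth, irreducible, locally closed curve $C$. The differences of points of $C$ generate a non-trivial subgroup $G'$. For large $r$, the map
$$
C^{2r}\to G',\qquad (x_i)\mapsto \textstyle\sum_i(x_{2i}-x_{2i-1}),
$$
is dominant. Since $\omega$ is invariant, its pullback by this map is zero. Hence $\omega$ vanishes on $G'$, and $\xi(\Lambda_{G'})=0$. This is a contradiction. $\square$

The next proposition is the Morse-theoretic step. Reduction modulo a uniformizer turns twisted cohomology into the relative cohomology of a cobordism.

**Proposition 3.4.** *Let $R$ be a discrete valuation ring with uniformizer $\pi$ and fraction field $L$. Let $\xi:\Lambda\to\mathbb Z$ be non-degenerate, and let $Q\in{}^pD^{\leqslant0}(G,R)$. Let $F\in D^b_c(G,L)$ be the twist of $Q$ by the character $\pi^\xi:\Lambda\to L^*$.*

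*If $R\Gamma_c(G,F)\to R\Gamma(G,F)$ is an isomorphism, then $H^i(G,F)=0$ for all $i>0$.*

*Proof.* Fix an algebraic Whitney stratification for $Q$. Let $\mathcal C\subseteq T^*G$ be the union of the conormal bundles of the strata; this is a closed, conic set.

As $\xi$ kills no subtorus of $T$, we have $n\leqslant1$. If $n=0$, put $\rho:=0$ and $\Omega:=G$.

If $n=1$, let $\rho:G\to V/\Lambda_{\mathbb R}\cong\mathbb R$ be the projection. It is proper, and $d\rho$ is the real part of an invariant holomorphic form. Its critical locus on each stratum is therefore algebraic, and so $\rho$ has finitely many stratified critical values. Choose $r$ such that they all lie in $(-r,r)$, and put
$$
\Omega:=\{-r<\rho\leqslant r\}.
$$
By Thom's isotopy lemma, $R\Gamma(G,F)=R\Gamma(\{|\rho|\leqslant r\},F)$ and $R\Gamma_c(G,F)=R\Gamma_c(\{|\rho|<r\},F)$. Our hypothesis thus says that $F$ has no cohomology on $\{\rho=r\}$ or on $\{\rho=-r\}$.

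Consequently, for either value of $n$,
$$
R\Gamma(G,F)\cong R\Gamma_c(\Omega,F).\tag{$*$}
$$

Extend $\xi$ to a real linear form $\ell$ on $V$. For $c\in\mathbb R$, the form $\ell+c\rho$ defines a map $h:G\to\mathbb R/\mathbb Z$ which induces $\xi$ on fundamental groups. When $n=1$, the covector $d\rho$ lies outside $\mathcal C$ at every point of the compact set $\partial\Omega$. We may therefore take $c$ so large that
$$
dh+\lambda\,d\rho\notin\mathcal C\quad\text{on }\partial\Omega,\text{ for all }\lambda\geqslant0.\tag{$\dagger$}
$$

Let $Q_\Omega$ be the restriction of $Q$ to $\Omega$, extended by zero. Let $E$ be the pullback to $\mathbb R$ of $Rh_*Q_\Omega$. This is an $\mathbb R$-constructible complex, and $E_0=E_1$. Let $r_0,r_1:R\Gamma([0,1],E)\to E_0$ be the restrictions to the two endpoints. Consider the perfect complex of $R$-modules
$$
P:=\operatorname{Cone}(r_0-\pi r_1)[-1].
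$$
The complex $P\otimes_RL$ computes the cohomology of $Rh_*Q_\Omega$ on the circle, twisted by the local system with monodromy $\pi^{\pm1}$. The sign depends on conventions. Replacing $\xi$ by $-\xi$ in the construction of $h$ if necessary, we have
$$
P\otimes_RL\cong R\Gamma_c(\Omega,F).
$$
Let $\kappa:=R/\pi R$, and denote $\otimes^L_R\kappa$ by a bar. By $(*)$ and Nakayama's lemma, it suffices to show that $\overline P$ has no cohomology in positive degrees.

Now $\overline P=R\Gamma([0,1],\{0\};\overline E)$. This is a finite iterated extension of the complexes
$$
\big(R\Gamma_{[a,\infty)}\overline E\big)_a\ \cong\ R\Gamma\big(h^{-1}(a),\,R\Gamma_{\{h\geqslant a\}}\overline Q_\Omega\big),\qquad 0<a\leqslant1,\tag{$\ddagger$}
$$
where $h$ is lifted to a real-valued function near $h^{-1}(a)$. The stalk of $R\Gamma_{\{h\geqslant a\}}\overline Q_\Omega$ at $x\in h^{-1}(a)$ is zero unless $d_xh$ lies in the microsupport of $\overline Q_\Omega$.

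Along both components of $\partial\Omega$, that microsupport is contained in $\mathcal C+\mathbb R_{\leqslant0}\,d\rho$, by §5.4 of [**K-S**]. Hence $(\dagger)$ shows that no boundary point contributes.

In the interior of $\Omega$, the microsupport is contained in $\mathcal C$. Write $dh=\operatorname{Re}\omega$, with $\omega$ invariant and holomorphic. By 3.3, only finitely many points $x$ contribute. At such a point, let $g$ be the local primitive of $\omega$ with $g(x)=0$. The contribution of $x$ is
$$
\big(R\Gamma_{\{\operatorname{Re}g\geqslant0\}}\overline Q\big)_x\cong\big(\phi_g[-1]\overline Q\big)_x .
$$
Since $\overline Q\in{}^pD^{\leqslant0}$ and the shifted vanishing cycle functor is t-exact (see [**K-S**] or [**S**]), this stalk lies in degrees $\leqslant0$. So each complex $(\ddagger)$ lies in degrees $\leqslant 0$, and the same is true of $\overline P$. $\square$

**Theorem 3.5.** *Suppose that $\chi:\Lambda\to L^*$ is $K$-transcendental. Then the functor $F\mapsto R\Gamma(G,F_\chi)$ on $D^b_c(G,K)$ is t-exact and, for all $k$,*
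$$
\dim_LH^k(G,F_\chi)=\dim_KM^k(F).
$$

*Proof.* We prove right t-exactness by induction on $\dim G$, the case of a point being trivial. Let $F\in{}^pD^{\leqslant0}(G,K)$.

We may assume that $L$ is generated over $K$ by $\chi(\Lambda)$. Choose $\gamma$ such that $y:=\chi(\gamma)$ is transcendental, and extend $y$ to a transcendence basis of $L$. The $y$-adic valuation extends to a discrete valuation $v$ of $L$, which is trivial on $K$. Let $R$ be its valuation ring and $\pi$ a uniformizer, with $v(\pi)=1$. Then
$$
\chi=u\cdot\pi^\xi,\qquad\text{where }\ \xi:=v\circ\chi\neq0\ \text{ and }\ u:\Lambda\to R^*.
$$

Let $G_0$ be the largest subgroup killed by $\xi$, and let $q:G\to B:=G/G_0$ be the quotient map. Then $\dim G_0<\dim G$, and the restriction of $\chi$ to $\Lambda_{G_0}$ is $K$-transcendental.

We claim that $Rq_!F_\chi\in{}^pD^{\leqslant0}(B,L)$. Let $Z\subseteq B$ be a $d$-dimensional stratum for this complex, and let $z$ be a general point of $Z$. The support conditions on $F$ imply that $F|_{q^{-1}(z)}$ lies in ${}^pD^{\leqslant-d}$. The fibre $q^{-1}(z)$ is a translate of $G_0$. By the inductive hypothesis and 3.2, the stalk $R\Gamma_c(q^{-1}(z),F_\chi)$ lies in degrees $\leqslant-d$. This proves the claim.

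Now put
$$
Q:={}^p\tau_{\leqslant0}\,Rq_!F_u\ \in\ {}^pD^{\leqslant0}(B,R).
$$
Perverse truncation commutes with $\otimes_RL$. By the claim and the projection formula, the twist of $Q$ by $\pi^\xi$ is therefore $Rq_!F_\chi$. By 3.2, the compactly supported and ordinary cohomology of this complex agree, and both are equal to $H^*(G,F_\chi)$. By 2.2, $\xi$ is non-degenerate on $B$. Proposition 3.4 now gives $H^i(G,F_\chi)=0$ for $i>0$.

For left t-exactness, note that $H^i(G,F_\chi)=H^i_c(G,F_\chi)$ is dual to $H^{-i}(G,(\mathcal DF)_{\chi^{-1}})$, where $\mathcal D$ is Verdier duality, and that $\chi^{-1}$ is also $K$-transcendental.

Finally, t-exactness implies that $\dim H^k(G,F_\chi)$ is the Euler characteristic of ${}^pH^kF$. By 2.5, this equals $\dim M^k(F)$. $\square$

## §4. Jump Loci

In this section, $K$ is algebraically closed.

**Definition 4.1.** Put $\operatorname{Char}G:=\operatorname{Hom}(\Lambda,K^*)$. A *linear subvariety* of $\operatorname{Char}G$ is a translate of $\operatorname{Char}(G/G')$, for some subgroup $G'$. The *jump loci* of $F\in D^b_c(G,K)$ are the closed sets
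$$
\mathcal V^k_j(F):=\{\chi\in\operatorname{Char}G\ |\ \dim H^k(G,F_\chi)\geqslant j\}.
$$

**Theorem 4.2.** *In every characteristic, $\mathcal V^k_j(F)$ is a finite union of linear subvarieties.*

*Proof.* We use induction on $\dim G$. Let $Z$ be an irreducible component of $\mathcal V_j^k(F)$, and let $\chi:\Lambda\to K(Z)^*$ be its generic point.

Suppose that $\chi$ is $K$-transcendental. The generic point of $\operatorname{Char}G$ is also $K$-transcendental, and so, by 3.5, the cohomology has the same dimension at both points. Therefore $Z=\operatorname{Char}G$.

Otherwise, $\chi(\Lambda_{G'})\subseteq K^*$ for some non-trivial subgroup $G'$. This means that $Z\subseteq\chi_0\cdot\operatorname{Char}(G/G')$, for any $\chi_0\in Z$. If $q:G\to G/G'$ is the quotient map, then
$$
\mathcal V_j^k(F)\cap\big(\chi_0\cdot\operatorname{Char}(G/G')\big)=\chi_0\cdot\mathcal V^k_j(Rq_*F_{\chi_0}).
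$$
The set $Z$ is a component of this intersection, and so it is linear by induction. $\square$

**Corollary 4.3.** *Let $X$ be a smooth, connected complex algebraic variety, and let $K$ have characteristic $p>0$. Then, for all $k$ and $j$, the set*
$$
\{\chi\in\operatorname{Hom}(\pi_1(X),K^*)\ |\ \dim H^k(X,\mathcal L_\chi)\geqslant j\}
$$
*is a finite union of torsion translates of subtori. Each of these subtori is the character group of a semi-abelian quotient of $\operatorname{Alb}X$.*

*Proof.* Let $f:X\to\operatorname{Alb}X$ be the quasi-Albanese morphism. The character group of $X$ is a finite union of cosets $\chi_0\cdot\operatorname{Char}(\operatorname{Alb}X)$. On each coset, apply 4.2 to $Rf_*\mathcal L_{\chi_0}$.

The set in question is defined over $\mathbb F_p$. Each of its components therefore contains an $\overline{\mathbb F}_p$-point, and such a character has finite order. $\square$

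We also need torsion translates in characteristic zero, for possibly singular $X$. Here we quote the theorem of Budur and Wang [**B-W**]: for a smooth quasi-projective variety, the jump loci of rank one complex local systems are finite unions of torsion translates of subtori.

**Proposition 4.4.** *Let $K=\mathbb C$, and let $f:X\to G$ be a morphism. There is a finite union $\mathcal T$ of proper linear subvarieties, each containing a torsion point, such that the numbers $\dim H^k(X,f^*\mathcal L_\chi)$ are independent of $\chi\notin\mathcal T$.*

*Proof.* Call $F\in D^b_c(G,\mathbb C)$ *good* if there is such a $\mathcal T$ for which $H^i(G,P_\chi)=0$ whenever $i\neq0$, $\chi\notin\mathcal T$, and $P$ is a composition factor of some ${}^pH^kF$. In this case, for $\chi\notin\mathcal T$, the dimension of $H^k(G,F_\chi)$ is the Euler characteristic of ${}^pH^kF$. Good complexes form a triangulated subcategory. We must show that $Rf_*\mathbb C_X$ is good.

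Suppose first that $X$ is smooth and $f$ is projective. By the decomposition theorem [**BBD**], $Rf_*\mathbb C_X$ is a direct sum of shifted simple perverse sheaves $P$. Let $\mathcal T$ be the set where some $\dim H^k(X,f^*\mathcal L_\chi)$ exceeds its generic value. It has the required form, by 4.2 and [**B-W**]. Outside $\mathcal T$, upper semicontinuity forces every $\dim H^i(G,P_\chi)$ to take its generic value. By 3.5, that value is zero for $i\neq0$.

Suppose next that $X$ is smooth and quasi-projective. Factor $f$ as an open immersion $j:X\to Y$ followed by a projective morphism, where $Y$ is smooth and $Y-X$ is a simple normal crossing divisor. Each $R^ij_*\mathbb C_X$ is a sum of constant sheaves on smooth closed subvarieties of $Y$. So the first case shows that $Rf_*\mathbb C_X$ is good.

In general, choose a proper birational morphism $\sigma:\widetilde X\to X$ with $\widetilde X$ smooth and quasi-projective. It is an isomorphism outside a closed subset $Z$ such that $Z$ and $\sigma^{-1}(Z)$ have dimension less than $\dim X$. The distinguished triangle
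$$
\mathbb C_X\to R\sigma_*\mathbb C_{\widetilde X}\oplus\mathbb C_Z\to R\sigma_*\mathbb C_{\sigma^{-1}(Z)}\xrightarrow{[1]}
$$
and induction on $\dim X$ complete the proof. $\square$

## §5. Alexander Modules and Homology Growth

Fix a non-degenerate $\nu:\Lambda\to H=\mathbb Z^m$. We write elements of $\mathbb Z[H]$ as Laurent polynomials in $t=(t_1,\dots,t_m)$. Such a polynomial is *primitive* if its coefficients have greatest common divisor $1$.

Let $\mathcal N$ be the ring obtained from $\mathbb Z[H]$ by inverting all primitive polynomials. It is a principal ideal domain, flat over $\mathbb Z$, whose primes are the rational primes $p$. Its residue fields are the fields $\mathbb F_p(t)$, and its fraction field is $\mathbb Q(t)$. Since $\nu$ is non-degenerate, the character $t^\nu:\Lambda\to K(t)^*$ is $K$-transcendental for every field $K$.

For $F\in D^b_c(G,\mathbb Z)$, let $\mathcal A(F):=R\Gamma(G,F_{t^\nu})$, where $t^\nu$ is taken with values in $\mathcal N^*$.

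**Theorem 5.1.** *For all $F\in D^b_c(G,\mathbb Z)$ and all $k$, there is an isomorphism*
$$
H^k(\mathcal A(F))\ \cong\ M^k(F)\otimes_{\mathbb Z}\mathcal N .
$$

*Proof.* We first show that $\mathcal A$ is t-exact.

If $F\in{}^pD^{\leqslant0}$, then $F\otimes^L\mathbb F_p\in{}^pD^{\leqslant0}$ for all $p$. By 3.5 and Nakayama's lemma, $\mathcal A(F)$ lies in degrees $\leqslant0$.

If $F\in{}^pD^{\geqslant0}$, then $F\otimes\mathbb Q\in{}^pD^{\geqslant0}$ and $F\otimes^L\mathbb F_p\in{}^pD^{\geqslant-1}$. Let $k<0$. By 3.5 over $\mathbb Q$, the module $H^k(\mathcal A(F))$ is torsion. The kernel of $p$ on it is a quotient of $H^{k-1}(\mathcal A(F)\otimes^L\mathbb F_p)$, which is zero by 3.5 over $\mathbb F_p$. Hence $H^k(\mathcal A(F))=0$.

In view of 2.5.a, we may now assume that $F$ is perverse and $k=0$. On perverse sheaves which are constructible for our stratification, both $H^0\mathcal A$ and $M^0\otimes\mathcal N$ are exact functors. A finitely generated $\mathcal N$-module is determined by the lengths of its quotients by the prime powers $p^j$. So it suffices to show that our two functors give modules of the same length when applied to the perverse cokernel $F/p^jF$.

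This is a special case of the equality
$$
\sum_k(-1)^k\operatorname{length}H^k(\mathcal A(E))=\sum_k(-1)^k\operatorname{length}M^k(E),
$$
for complexes $E$ whose cohomology sheaves are killed by a power of $p$. Both sides are additive in distinguished triangles. We may therefore take $E$ to be a sheaf of $\mathbb F_p$-vector spaces, and then the equality follows from 3.5. $\square$

To pass from $\mathcal N$ to finite covers, we use two approximation lemmas. The first is a standard Følner argument.

**Lemma 5.2.** *If $K$ is a field and $0\neq g\in K[H]$, then the kernel of multiplication by $g$ on $K[H/\Gamma]$ has dimension $o([H:\Gamma])$ as $\langle\Gamma\rangle\to\infty$.*

*Proof.* Let $W\subseteq\mathbb R^m$ be the open Voronoi cell of $\Gamma$ at the origin. It is convex and symmetric, has volume $[H:\Gamma]$, and contains the open ball of radius $\langle\Gamma\rangle/2$. Moreover, $W\cap H$ injects into $H/\Gamma$.

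Fix $0<\epsilon<1/2$. For $\langle\Gamma\rangle$ large, $\epsilon W$ contains the support of $g$ and the unit cube. Thus, if $a\in K[H]$ is supported in $(1-\epsilon)W$, then $ga$ is supported in $W$. As $K[H]$ is a domain, multiplication by $g$ on $K[H/\Gamma]$ has rank at least
$$
|(1-\epsilon)W\cap H|\ \geqslant\ (1-2\epsilon)^m[H:\Gamma].\qquad\square
$$

**Lemma 5.3.** *Let $C$ be a bounded complex of finitely generated free $\mathbb Z[H]$-modules, and put $C_\Gamma:=C\otimes_{\mathbb Z[H]}\mathbb Z[H/\Gamma]$. Suppose that $H^k(C\otimes\mathcal N)\cong M^k\otimes\mathcal N$ for all $k$, where the $M^k$ are finitely generated abelian groups. Then, for every field $K$,*
$$
\lim_{\langle\Gamma\rangle\to\infty}\frac{\dim H^k(C_\Gamma\otimes K)}{[H:\Gamma]}=\dim(M^k\otimes K)+\dim\operatorname{Tor}(M^{k+1},K),
$$
*and*
$$
\liminf_{\langle\Gamma\rangle\to\infty}\frac{\log|\operatorname{tors}H^k(C_\Gamma)|}{[H:\Gamma]}\geqslant\log|\operatorname{tors}M^k| .
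$$

*Proof.* By Smith normal form, $C\otimes\mathcal N\cong D\otimes\mathcal N$, where $D$ is a bounded complex of finitely generated free abelian groups with $H^k(D)\cong M^k$. Clearing denominators, we obtain chain maps in both directions between $C$ and $D\otimes\mathbb Z[H]$, whose composites are multiplication by a primitive polynomial $g$.

The polynomial $g$ is non-zero over every field. By 5.2, the kernel and cokernel of
$$
C_\Gamma\otimes K\to D\otimes K[H/\Gamma]
$$
have dimension $o([H:\Gamma])$. This gives the first formula.

Now fix a positive integer $N$ which kills the torsion of every $M^k$. Filtering $\mathbb Z/N$ by groups of prime order, we find in the same way that
$$
\lim_{\langle\Gamma\rangle\to\infty}\frac{\log|H^k(C_\Gamma\otimes\mathbb Z/N)|}{[H:\Gamma]}=\log|H^k(D\otimes\mathbb Z/N)| .
$$
For a bounded complex $E$ of finitely generated free abelian groups, put $\tau_k(E):=\log|\operatorname{tors}H^k(E)\otimes\mathbb Z/N|$. The universal coefficient theorem gives
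$$
\log|H^k(E\otimes\mathbb Z/N)|=\operatorname{rk}H^k(E)\cdot\log N+\tau_k(E)+\tau_{k+1}(E).
$$
Using the first formula with $K=\mathbb Q$, and ascending induction on $k$, we conclude that
$$
\frac{\tau_k(C_\Gamma)}{[H:\Gamma]}\longrightarrow\tau_k(D)=\log|\operatorname{tors}M^k| .
$$
The inequality follows, since $\tau_k(C_\Gamma)\leqslant\log|\operatorname{tors}H^k(C_\Gamma)|$. $\square$

For the opposite inequality, we quote a theorem of Le [**L**]. Let $\Delta_k\in\mathbb Z[H]$ be the first non-zero Alexander polynomial of $H^k(C)$. Thus, the exponent in $\Delta_k$ of an irreducible element $g$ is the length of the torsion submodule of the localization $H^k(C)_{(g)}$. Le's theorem says that
$$
\limsup_{\langle\Gamma\rangle\to\infty}\frac{\log|\operatorname{tors}H^k(C_\Gamma)|}{[H:\Gamma]}=\int_{(S^1)^m}\log|\Delta_k|,\tag{L}
$$
where the integral is taken with respect to the Haar probability measure.

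We can now prove the **Growth Formula**.

**Theorem 5.4.** *Let $f:X\to G$ be a morphism from a connected complex algebraic variety to a semi-abelian variety, and let $\nu:\Lambda\to H$ be non-degenerate. Let $X_\Gamma$ be the covers defined by $\nu\circ f_*$, and put $M^k:=M^k(Rf_*\mathbb Z_X)$. Then, for every $k$ and every field $K$,*
$$
\lim_{\langle\Gamma\rangle\to\infty}\frac{\dim H^k(X_\Gamma;K)}{[H:\Gamma]}=\dim(M^k\otimes K)+\dim\operatorname{Tor}(M^{k+1},K),
$$
*and*
$$
\lim_{\langle\Gamma\rangle\to\infty}\frac{\log|\operatorname{tors}H^k(X_\Gamma;\mathbb Z)|}{[H:\Gamma]}=\sum_S\operatorname{gdeg}S\cdot\log\big|\operatorname{tors}m^k_S(Rf_*\mathbb Z_X)\big| .
$$
*By 2.3, this applies to every smooth, connected $X$ and every homomorphism $\pi_1(X)\to H$.*

*Proof.* Let $C$ be the cochain complex, with coefficients in the local system $\mathbb Z[H]$, of a finite CW complex homotopy-equivalent to $X$. Then $C_\Gamma$ computes $H^*(X_\Gamma;\mathbb Z)$, and $C\otimes\mathcal N$ computes $\mathcal A(Rf_*\mathbb Z_X)$. Theorem 5.1 and Lemma 5.3 give the first formula, and the lower bound in the second.

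By 5.1, we also have
$$
\Delta_k=|\operatorname{tors}M^k|\cdot\Delta',
$$
with $\Delta'$ primitive. In view of (L), it remains to show that $\int\log|g|=0$ for every irreducible factor $g$ of $\Delta'$.

Let $\nu^*:(\mathbb C^*)^m\to\operatorname{Char}G$ be induced by $\nu$, and take $\mathcal T$ as in 4.4. Write a component of $\mathcal T$ as $\chi_0\cdot\operatorname{Char}(G/G')$, where $G'$ is non-trivial and $\chi_0$ has finite order $e$. By non-degeneracy, there is a $\gamma\in\Lambda_{G'}$ with $\nu(\gamma)\neq0$. The preimage of this component under $\nu^*$ lies in $\{t^{e\nu(\gamma)}=1\}$. Therefore the numbers $\dim H^k(X,f^*\mathcal L_{\nu^*t})$ are constant outside the zero set of a product
$$
\textstyle\prod_i(t^{a_i}-1),\qquad a_i\neq0 .
$$

Since $g$ divides $\Delta_k$, the module $H^k(C)_{(g)}$ has torsion. So the dimension of the $k$-th cohomology exceeds its generic value along $\{g=0\}$. It follows from the Nullstellensatz and Gauss' lemma that $g$ divides some $t^{a_i}-1$ in $\mathbb Z[H]$.

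The integral $\int\log|\cdot|$ is additive on products, is non-negative on non-zero integral polynomials, and vanishes on $t^{a_i}-1$. Hence it vanishes on $g$. $\square$

**Corollary 5.5.** *In the situation of 5.4:*

*a) the limits depend only on $f$, and not on the non-degenerate $\nu$; the torsion limit is the logarithm of a positive integer;*

*b) the torsion grows subexponentially in all degrees if and only if the growth rates of all of the Betti numbers are independent of $K$;*

*c) suppose that $X$ has pure dimension $d$, and either $X$ is smooth and $f$ is proper and semismall, or $X$ is a local complete intersection and $f$ is finite. Then the torsion grows subexponentially in every degree.*

*Proof.* Statements a) and b) are immediate from the formulas. In c), $Rf_*K_X[d]$ is perverse for every field $K$. Thus the integral Morse modules vanish outside degree $d$, and are free in degree $d$. $\square$

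## §6. Two Examples

**Example 6.1.** Let $X$ be smooth and projective. Let $f:X\to C$ be a surjection with connected fibres onto a smooth curve of genus $g\geqslant1$, and embed $C$ in its Jacobian $G$. Let $Y$ be a general fibre, and let $X_i$ be the preimage of a small disc around the $i$-th critical value.

The set of regular values is a stratum of Gaussian degree $2g-2$. Hence, for every non-degenerate $\nu$, the torsion growth rate in degree $k$ is
$$
(2g-2)\log|\operatorname{tors}H^{k-1}(Y;\mathbb Z)|+\sum_i\log|\operatorname{tors}H^k(X_i,Y;\mathbb Z)| .
$$

The group $H_1(X_i,Y;\mathbb Z)$ is cyclic of order $e_i$, where $e_i$ is the greatest common divisor of the multiplicities of the components of the $i$-th singular fibre. Taking $k=2$, we find that the torsion of $H_1(X_\Gamma;\mathbb Z)$ has growth rate $\sum_i\log e_i$. This agrees with the multiple fibre formula of Li and Liu.

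**Example 6.2.** Let $X\subseteq G$ be a closed, irreducible subvariety with isolated singular points, whose complex links are $\mathbb L_1,\dots,\mathbb L_r$. The smooth stratum has free Morse modules. Hence the torsion growth rate in degree $k$ is
$$
\sum_i\log|\operatorname{tors}H^{k-1}(\mathbb L_i;\mathbb Z)| .
$$

For instance, embed $\mathbb C^3/\{\pm1\}$ in $\mathbb C^6$ by the quadratic monomials, translate its vertex to $(1,\dots,1)$, and let $X$ be its intersection with $G:=(\mathbb C^*)^6$. Take $H=\Lambda$. The complex link at the vertex is the quotient of a smooth affine quadric surface by $\pm1$, and so is homotopy-equivalent to $\mathbb{RP}^2$. Therefore
$$
|\operatorname{tors}H^3(X_\Gamma;\mathbb Z)|=2^{(1+o(1))[H:\Gamma]},
$$
while the torsion grows subexponentially in every other degree. The second Betti number has growth rate $1$ over $\mathbb F_2$, and growth rate $0$ over every field of characteristic different from $2$.

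## §7. Remarks and Future Directions

Hodge theory enters this paper only through Proposition 4.4, and hence only in the upper bound for torsion. Theorems 3.5, 4.2, and 5.1 are topological, and hold for arbitrary constructible coefficients. For general coefficients, the primitive part of the Alexander polynomial may contribute to (L); this already happens for an integral local system on $\mathbb C^*$ with hyperbolic monodromy. It would be interesting to describe that contribution geometrically.

Our results concern abelian covers only. One would like to know whether, for a smooth projective variety with Stein universal cover and residually finite fundamental group, the mod $p$ Betti numbers grow sublinearly outside the middle degree along sufficiently deep towers. Our argument needs the holomorphic $1$-forms of Lemma 3.3, and so it gives no information when every finite cover has first Betti number zero.
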